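\documentclass[oneside,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}[1]{\mathcal{T}_{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ddp}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Occupation times of critical branching systems\\ with an arbitrary Markov motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the occupation time of a critical or near-critical branching system with Poisson immigration and an arbitrary Markov motion. The offspring law has finite variance or is normally attracted to a stable law. Outside the classical regime, the order of the fluctuations is the value of an obstacle problem which involves only the mean semigroup. The Gaussian (or stable) limit theorem holds if and only if this value is asymptotically independent of the height of the obstacle. For systems started from an invariant measure we also characterize the classical regime, so no condition on the motion remains. If the motion is reversible and the variance finite, the Gaussian component of every scaling limit is a Wiener process, a sub-fractional Brownian motion, or the logarithmic endpoint of that family. We give necessary and sufficient conditions for functional convergence to the first two. Transience does not imply a central limit theorem: binary branching on $\mathbb{Z}^5$ with a half-line attached has $3/2$-stable fluctuations, and every index in $(1,2)$ occurs for some transient diffusion.
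\end{abstract}

\section{Introduction}
Consider particles which move independently in a space $E$, each following a Markov process $\eta$. At rate $V>0$ a particle is replaced, at its current position, by a random number of particles with generating function $F$ and mean one. Particles are also killed at rate $Q\geq0$. Thus the system is \textit{critical} for $Q=0$ and \textit{subcritical} for $Q>0$. The initial particles and the immigrants form a Poisson random field in space-time. Let $N_t$ be the empirical measure at time $t$, and fix a bounded function $\varphi\geq0$. The centred occupation time and its rescaled version are
\begin{equation}\label{eq:X}
 Z_t=\int_0^t\ddp{N_s-\E N_s}{\varphi}\dd s,\qquad X_T(t)=\frac{Z_{Tt}}{F_T},\quad t\geq0 .
\end{equation}
The problem is to determine the norming $F_T$ and the limit of $X_T$ as $T\to\infty$.

For fixed $Q>0$, Mi\l o\'s \cite{M} obtained a Wiener limit with $F_T=T^{1/2}$ for a broad class of Markov motions. He pointed out that the critical theory, in contrast, depends on fine properties of a particular motion. That theory goes back to Cox and Griffeath \cite{CG} and Iscoe \cite{I}, and its functional form is due to Bojdecki, Gorostiza and Talarczyk \cite{BGT1,BGT2}. For binary branching and symmetric $\alpha$-stable motion in $\mathbb{R}^d$ it has three regimes.
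\begin{itemize}
\item For $d\leq\alpha$ the motion is recurrent and there is no Gaussian limit.
\item For $\alpha<d\leq2\alpha$ the motion is weakly transient and the norming exceeds $T^{1/2}$. The limit is a sub-fractional Brownian motion, or a Wiener process if $d=2\alpha$.
\item For $d>2\alpha$ the motion is strongly transient, the norming is $T^{1/2}$ and the limit is a Wiener process.
\end{itemize}
The closest general result is that of Dawson, Gorostiza and Wakolbinger \cite[Theorem 2.2.2]{DGW}. They treat symmetric L\'evy motions on locally compact Abelian groups, and prove a central limit theorem under strong transience, or under weak transience together with a growth condition on the Green operator. In all these Gaussian theorems the norming is the standard deviation.

We ask what remains of this picture for an arbitrary motion. The answer has three parts.

First, the standard deviation is in general the wrong norming. It is the value of a linear optimization problem over a ball in $L^2$. The right norming is obtained by adding one pointwise constraint, an \textit{obstacle}, to this problem. A Gaussian limit exists exactly when the height of the obstacle is asymptotically irrelevant (Theorem \ref{thm:general}). The same is true for infinite variance branching and stable limits. The case of classical norming is characterized in Theorem \ref{thm:classical}.

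Second, sub-fractional Brownian motion does not come from scaling properties of the motion. Reversibility alone forces it. It is the Gaussian component of every scaling limit, under any norming, even when the variances do not converge to the variance of the limit (Theorem \ref{thm:rigid}).

Third, the weakly transient regime need not be Gaussian. We give transient reversible motions, one of them a random walk on a graph of bounded degree, for which binary branching leads to a stable L\'evy process (Theorem \ref{thm:stable}).

Among other related works, \cite{BGT3,BGT4} treat infinite variance branching with stable motion, \cite{BZ} treats state-dependent branching on $\mathbb{Z}^d$, and \cite{KLS} treats age-dependent branching with immigration. The subcritical theory is continued in \cite{M2}. For the different question of persistence, general motions are considered in \cite{E,KLR}.

Our starting point is the Laplace transform formula used in \cite{BGT1,M}. Those papers replace the solution of the one-particle equation by the solution of its linearization. This is not valid for a general motion, and we use duality and concavity instead. Testing a semilinear equation against a dual function is an idea of Baras and Pierre \cite{BP}. The $L^1$ estimate in Lemma \ref{lem:scale} is a one-sided form of one due to Marcus and Rosi\'nski \cite{MR}.

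Section \ref{sec:res} states the theorems and the examples. Section \ref{sec:proofs} contains the tools, and Section \ref{sec:calc} completes the proofs.

\section{Results}\label{sec:res}
\subsection{Notation}
The space $E$ is a Lusin space, and $\eta$ is a conservative Borel right process with semigroup $\T{t}$. We write
\[
 \T{t}^Q=e^{-Qt}\T{t},\qquad U^Q=\int_0^\infty\T{t}^Q\dd t,\qquad U=U^0 .
\]
Throughout the paper the branching law is fixed and satisfies
\begin{equation}\label{eq:G}
 G(v):=V\bigl[F(1-v)-(1-v)\bigr]\sim av^p\quad\text{as }v\downarrow0,\qquad a>0,\quad 1<p\leq2 .
\end{equation}
The case $p=2$ means that the offspring variance $\sigma^2$ is finite and positive, and then $a=V\sigma^2/2$. Since $G$ is continuous and positive on $(0,1]$, there are $a_1,a_2>0$ with $a_1v^p\leq G(v)\leq a_2v^p$ on $[0,1]$. The binary law of \cite{M} corresponds to $G(v)=Vqv^2$ and $Q=V(1-2q)$ in the notation used there. We put $p'=p/(p-1)$.

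Let $S_p$ be a random variable with $\E e^{-zS_p}=\exp(az^p)$ for $z\geq0$. It is centred and spectrally positive $p$-stable for $p<2$, and has law $\mathcal{N}(0,2a)$ for $p=2$.

The Poisson field of immigrants has a $\sigma$-finite intensity $\iota$ on $[0,\infty)\times E$. Its part at time $0$ is the initial configuration. Put $\mu_t=\E N_t$ and $\mu(\mathrm{d}t,\mathrm{d}x)=\mathrm{d}t\,\mu_t(\mathrm{d}x)$. We assume that $\mu$ is $\sigma$-finite and that $\varphi$ is $\mu$-integrable over bounded time intervals. The norm of $L^r([0,T]\times E,\mu)$ is denoted by $\|\cdot\|_r$.

We write $\to_{fdd}$ for convergence of finite-dimensional distributions, and $\to_c$ for weak convergence in $\mathcal{C}([0,\tau])$ for every $\tau$. Limits and tightness refer to $T\to\infty$. The letters $c,C$ denote positive constants.

\subsection{General case}
For functions on $[0,T]\times E$ define
\[
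 (\cR k)_s=\int_s^T\T{t-s}^Qk_t\dd t .
\]
Since $\mu_s\T{t-s}^Q\leq\mu_t$, this operator is bounded on $L^1(\mu)$ and $L^\infty(\mu)$, hence on $L^p(\mu)$. Let $\cR^*$ be its adjoint on $L^{p'}(\mu)$. Thus $\cR^*g(t,x)$ is the mean integral of $g$ along the ancestral line of a particle found at $x$ at time $t$. For $0<K\leq\infty$ the \textit{obstacle problem} is
\begin{equation}\label{eq:B}
 B_K(T)=\sup\Bigl\{\int_{[0,T]\times E}\varphi\,\cR^*g\dd\mu\;:\; g\geq0,\ \ \|g\|_{p'}\leq1,\ \ \cR^*g\leq K\Bigr\}.
\end{equation}
It depends on the branching law only through $p$. Without the obstacle its value is $B_\infty(T)=\|\cR\varphi\|_p$.

\paragraph{Conditions}
\begin{enumerate}
\item[(A)] $B_1(T)/(1+\|\varphi\|_{p'})\to\infty$.
\item[(L)] $B_K(T)/B_1(T)\to1$ for every $K\in(0,\infty)$.
\end{enumerate}
Condition (A) ensures that the fluctuations due to branching dominate those due to the motion of single particles. Condition (L) plays the role of Lindeberg's condition. In the next theorem the motion, $Q$ and $\iota$ may all depend on $T$.

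\begin{thm}\label{thm:general}
Assume (A).
\begin{enumerate}
\item[(i)] There are constants $c,C$, depending only on $G$, such that for large $T$
\[
 cB_1(T)\leq\E|Z_T|\leq CB_1(T).
\]
The variables $Z_T/F_T$ are tight and have no subsequence tending to $0$ if and only if $F_T\asymp B_1(T)$.
\item[(ii)] There is a norming for which $Z_T/F_T\to S_p$ in law if and only if (L) holds. In that case $F_T\sim B_1(T)$.
\end{enumerate}
\end{thm}

We call the system \textit{homogeneous} if $\eta$ is fixed and has a $\sigma$-finite invariant measure $m$ with $0<m(\varphi)<\infty$, the initial intensity is $m$, and the immigration intensity is $Q\dd t\,m(\mathrm{d}x)$. Then $\mu_t=m$ for all $t$. For $Q=0$ this is the usual critical system without immigration. For homogeneous systems the only alternative to (A) is the classical regime.

\begin{thm}\label{thm:classical}
Let the system be homogeneous with $Q=Q_T\to Q_\infty\in[0,\infty)$, and put $u=U^{Q_\infty}\varphi$.
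\begin{enumerate}
\item[(a)] If $u\in L^p(m)$ and $F_T=T^{1/p}$, then $X_T\to_{fdd}X$, where $X$ is the L\'evy process with
\[
 \log\E e^{-zX(t)}=tz^p\bigl(a\,m(u^p)+\one_{\{p=2\}}m(\varphi u)\bigr),\qquad z\geq0 .
\]
If $p=2$, then $X$ is a Wiener process and $X_T\to_cX$.
\item[(b)] If $u\notin L^p(m)$, then $B_1(T)/T^{1/p}\to\infty$ and (A) holds.
\end{enumerate}
\end{thm}

For $1/2\leq H<1$ let $\xi^H$ be the sub-fractional Brownian motion of \cite{BGT0} with unit variance at time $1$. It is the centred Gaussian process with covariance
\[
 C_H(s,t)=\frac{s^{2H}+t^{2H}-\frac12\bigl[(s+t)^{2H}+|s-t|^{2H}\bigr]}{2-2^{2H-1}} .
\]
In particular $\xi^{1/2}$ is the Wiener process. Let $\xi^1$ be the centred Gaussian process with covariance
\[
 C_1(s,t)=\lim_{H\uparrow1}C_H(s,t)=\frac{\frac12\bigl[(s+t)^2\log(s+t)+(s-t)^2\log|s-t|\bigr]-s^2\log s-t^2\log t}{2\log2}.
\]

\begin{thm}\label{thm:rigid}
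Let the system be homogeneous with $Q=0$ and $p=2$, and let $\T{t}$ be symmetric on $L^2(m)$.
\begin{enumerate}
\item[(i)] Suppose that $X_T\to_{fdd}X$ for some norming, and that $X(1)$ is not constant. Then $F_{Tt}/F_T\to t^H$ for some $H\in[1/2,1]$, and $X$ is infinitely divisible and $H$-self-similar. Its Gaussian component is a multiple, possibly zero, of $\xi^H$. If $H=1/2$, or if $X$ is centred Gaussian, then $X$ itself is a multiple of $\xi^H$ and $X_T\to_cX$.
\item[(ii)] Let $U\varphi\notin L^2(m)$ and $H\in[1/2,1)$. Then $X_T\to_c\xi^H$ for some norming if and only if (L) holds and $B_1$ is regularly varying with index $H$. In that case $F_T\sim\sqrt{2a}\,B_1(T)$.
\end{enumerate}
\end{thm}

\begin{rem}
For fixed $Q>0$ and binary branching, Theorem \ref{thm:classical}(a) is essentially contained in \cite{M}. Our variance agrees with \cite{DGW} and is twice the one printed in \cite{M}. Remark 2.5 of \cite{M} asks whether the formal passage to the critical covariance, as the killing and immigration rates vanish, has a probabilistic meaning. Theorem \ref{thm:classical} shows that it is a limit theorem, for any rate $Q_T\to0$, exactly when $U\varphi\in L^2(m)$.
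\end{rem}

\begin{rem}
We work with one non-negative test function, and positivity is used throughout. Signed test functions are not covered. Nor do we classify the non-Gaussian component in Theorem \ref{thm:rigid}(i), or treat inhomogeneous systems for which (A) fails.
\end{rem}

\subsection{Examples}
In this subsection the system is homogeneous, $Q=0$, and $h_t=\int_0^t\T{s}\varphi\dd s$. Thus $B_\infty(T)^p=\int_0^Tm(h_t^p)\dd t$.

\paragraph{Motions which spread uniformly} A single heat kernel bound makes the obstacle inactive.

\begin{thm}\label{thm:kernel}
Suppose that for large $t$ the kernel $\T{t}$ has a density with respect to $m$ bounded by $M_t=o(t^{-1/(p-1)})$. Then for every $K>0$ we have $B_K(T)=B_\infty(T)$ for all large $T$. Consequently either Theorem \ref{thm:classical}(a) applies, or $Z_T/B_\infty(T)\to S_p$ in law.
\end{thm}

\begin{rem}
For $\alpha$-stable motion and $p=1+\beta$ the hypothesis reads $d>\alpha/\beta$, which is the whole range of \cite{BGT1,BGT2,BGT3,BGT4}. For $p=2$ it is $M_t=o(1/t)$, and neither symmetry nor regular decay is needed. Suppose in addition that the motion is reversible and that $m(\varphi\T{t}\varphi)$ is regularly varying with index $-\kappa$, where $1<\kappa\leq2$. Then $m(h_t^2)=\int_0^t\int_0^tm(\varphi\T{r+s}\varphi)\dd r\dd s$ is regularly varying with index $2-\kappa$. Hence $X_T\to_c\xi^{(3-\kappa)/2}$ for a suitable norming.
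\end{rem}

\paragraph{Transient motions with a recurrent end} Take binary branching, $G(v)=av^2$, and one of the following reversible motions.
\begin{enumerate}
\item[(E1)] $E$ is the graph obtained by attaching the half-line $\{0,1,2,\dots\}$ to $\mathbb{Z}^5$ at the origin. The walk crosses each edge at rate one, $m$ is counting measure and $\varphi=\one_{\{0\}}$. Put $\alpha=3/2$.
\item[(E2)] $E=\mathbb{R}$ and $0<\delta<2$. Let $\varrho(x)=e^{-x}$ for $x<0$ and $\varrho(x)=x^{\delta-1}$ for $x>0$. The motion is the diffusion with generator $\varrho^{-1}(\varrho f')'$, the measure is $m=\varrho\dd x$, and $\varphi=\one_{[-1,0]}$. Put $\alpha=2-\delta/2$.
\end{enumerate}

\begin{thm}\label{thm:stable}
In (E1) and (E2) the motion is transient. With $F_T=T^{1/\alpha}$ we have $X_T\to_{fdd}X$, where $X$ is a non-degenerate centred spectrally positive $\alpha$-stable L\'evy process.
\end{thm}

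\begin{rem}
In (E1), $h_t$ is bounded below on the first $\sqrt t$ sites of the half-line. So $B_\infty(T)$, and with it the standard deviation of $Z_T$, is at least $cT^{3/4}$. The fluctuations have order $B_1(T)\asymp T^{2/3}$.
\end{rem}

\section{Proofs}\label{sec:proofs}
\subsection{Scheme}
In what follows $\chi$ is a non-negative step function on $[0,\infty)$ with bounded support. We study
\[
 \Lambda(\chi)=\log\E\exp\Bigl(-\int\chi(t)\dd Z_t\Bigr).
\]
For $\chi=\sum_iz_i\one_{[0,t_i]}$, the number $\Lambda(\chi(\cdot/T)/F_T)$ is the log-Laplace transform of the vector $(X_T(t_i))_i$.

We express $\Lambda$ through the solution $v$ of the one-particle equation. The main estimate, Lemma \ref{lem:dual}, compares $\|v\|_p$ with $B_K$ for every $K$, and Theorem \ref{thm:general} follows from it. For Theorem \ref{thm:rigid} we show that the rescaled solution is asymptotically an additive cocycle of the semigroup. Symmetry turns this into a functional equation for the covariance.

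\subsection{Auxiliary facts and one-particle equation}
Let $N^{s,x}$ be the family of one particle placed at $x$ at time $s$. Define
\[
 v^\chi_s(x)=1-\E\exp\Bigl(-\int_s^\infty\chi(t)\ddp{N^{s,x}_t}{\varphi}\dd t\Bigr),\qquad w_t^\theta=v_0^{\theta\one_{[0,t]}},\qquad w^\theta_\infty=\lim_{t\to\infty}w^\theta_t .
\]
For $\chi=\theta\one_{[0,T]}$ we have $v_s^\chi=w^\theta_{T-s}$. When $\cR$ is applied to an expression containing $\chi$, its time horizon is taken to contain the support of $\chi$.

\begin{lem}\label{lem:v}
The function $v=v^\chi$ satisfies
\begin{equation}\label{eq:v}
 v=\cR\bigl[\chi\varphi(1-v)-G(v)\bigr].
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $0\leq v\leq\cR(\chi\varphi)$, and $\chi\mapsto v^\chi$ is non-decreasing, concave and subadditive.
\item[(b)] $v\leq\omega(\sup\chi)$, where $\omega$ depends only on $V,F,\sup\varphi$, and $\omega(0+)=0$.
\item[(c)] If $p=2$ and $\chi=\chi'$ on $[s,s+t]$, then $|v_s^\chi-v_s^{\chi'}|\leq1/(a_1t)$.
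\item[(d)] $w^\theta_t\leq w^\theta_{t+s}\leq w_t^\theta+\T{t}w_s^\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Equation \eqref{eq:v} is standard (compare \cite[Lemma 3.1]{M}). We recall why it needs no regularity of the motion. Let $\chi$ vanish after time $S$, and put $c_t=V+Q+\chi(t)\varphi(\eta_t)$. Conditioning on the first branching or killing gives
\[
 1-v_s(x)=\E_{s,x}\Bigl[e^{-\int_s^Sc}+\int_s^Se^{-\int_s^tc}\bigl(VF(1-v_t(\eta_t))+Q\bigr)\dd t\Bigr].
\]
Insert $e^{-\int_s^tc}=1-\int_s^tc_re^{-\int_r^tc}\dd r$ and use the Markov property at time $r$. This gives
\[
 v_s=\int_s^S\T{t-s}\bigl[\chi(t)\varphi(1-v_t)-G(v_t)-Qv_t\bigr]\dd t,
\]
which is equivalent to \eqref{eq:v}.

Part (a) follows from the corresponding properties of $y\mapsto1-e^{-y}$. The total lifetime $\ell$ of a critical family is a.s.\ finite, so (b) holds with $\omega(\theta)=1-\E\exp(-\theta\ell\sup\varphi)$.

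In (c) the two exponents coincide unless the family survives for time $t$. The survival probability $\pi_t$ satisfies $\pi_t'\leq-G(\pi_t)\leq-a_1\pi_t^2$, so $\pi_t\leq1/(a_1t)$.

For (d), split the occupation time into the part before $t$ and the contributions of the particles alive at $t$. Then use the subadditivity of $1-e^{-y}$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\theta>0$, $0<K<\infty$, $v=v^{\theta\one_{[0,T]}}$ and $D=\|v\|_p$. Then
\begin{equation}\label{eq:dual}
 \min\bigl(D,\;a_1KD^p\bigr)\;\leq\;\theta B_K(T)\;\leq\;\frac{D+a_2KD^p}{1-\omega(\theta)} .
\end{equation}
\end{lem}
\begin{proof}
The functions $\varphi$, $v$ and $G(v)$ are bounded and integrable on $[0,T]\times E$. Pairing \eqref{eq:v} with $g\in L^{p'}(\mu)$ gives
\begin{equation}\label{eq:pair}
 \theta\int\varphi(1-v)\,\cR^*g\dd\mu=\int vg\dd\mu+\int G(v)\,\cR^*g\dd\mu .
\end{equation}
If $g$ is admissible in \eqref{eq:B}, the right side is at most $D+a_2KD^p$. This proves the upper bound.

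For the lower bound we may assume $D>0$. Put $b=K^{-1}(v/D)^{p-1}$, a bounded function with $\|Kb\|_{p'}=1$. We claim that there is $f\in L^{p'}(\mu)$ with
\begin{equation}\label{eq:f}
 0\leq f\leq1,\qquad f=\cR^*[b(1-f)].
\end{equation}
Let $\beta=\sup b$, and define $\cR_\beta$ as $\cR$ with $Q+\beta$ in place of $Q$. The positive operator $\beta\cR_\beta$ has norm at most $1-e^{-\beta T}$ on $L^1(\mu)$ and on $L^\infty(\mu)$. Hence $\beta\cR_\beta^*$ is a strict contraction of $L^{p'}(\mu)$ which preserves the closed set $\{0\leq f\leq1\}$. On this set $0\leq b+(\beta-b)f\leq\beta$. So the map $f\mapsto\cR^*_\beta[b+(\beta-b)f]$ has a fixed point there. The resolvent identity $\cR^*=\cR_\beta^*+\beta\cR^*\cR_\beta^*$ shows that the fixed point satisfies \eqref{eq:f}.

The function $g=Kb(1-f)$ is admissible, because $\cR^*g=Kf$. By \eqref{eq:pair},
\[
 \theta B_K(T)\geq\int v^p\bigl[D^{1-p}(1-f)+a_1Kf\bigr]\dd\mu\geq\min(D^{1-p},a_1K)\,D^p .\qedhere
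\]
\end{proof}

\subsection{Laplace transform}
The exponential formula for Poisson fields gives $\Lambda(\chi)=\int(\cR(\chi\varphi)-v^\chi)\dd\iota$. Since $\int\cR k\dd\iota=\int k\dd\mu$, equation \eqref{eq:v} yields
\begin{equation}\label{eq:Lambda}
 \Lambda(\chi)=\int\bigl(\chi\varphi\,v^\chi+G(v^\chi)\bigr)\dd\mu .
\end{equation}
Let $\nu$ be the intensity of the Poisson field of families, and let $y(\chi)\geq0$ be the $\chi$-weighted occupation time of a family. Then also
\begin{equation}\label{eq:LK}
 \Lambda(\chi)=\int\psi(y(\chi))\dd\nu,\qquad\psi(y)=e^{-y}-1+y .
\end{equation}
The function $\psi$ is increasing and convex, $\psi(0)=0$, and $\psi(y)/y^2$ is decreasing. Hence $\Lambda$ is non-decreasing and convex, and for $z>0$
\begin{equation}\label{eq:super}
 \Lambda(\chi+\chi')\geq\Lambda(\chi)+\Lambda(\chi'),\qquad (z\wedge z^2)\Lambda(\chi)\leq\Lambda(z\chi)\leq(z\vee z^2)\Lambda(\chi).
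\end{equation}
When $Z_T$ is not identically zero, define $b_T>0$ by $\Lambda(\one_{[0,T]}/b_T)=1$.

\begin{lem}\label{lem:scale}
With absolute constants, $\E|Z_T|\leq2b_T$ and $\Pp(Z_T\leq-cb_T)\geq c$. Consequently:
\begin{enumerate}
\item[(a)] $Z_T/F_T$ is tight if and only if $b_T=O(F_T)$, and this is equivalent to boundedness of $\Lambda(z\one_{[0,T]}/F_T)$ for each $z$. It tends to $0$ in probability if and only if $b_T=o(F_T)$.
\item[(b)] $X_T\to_{fdd}X$ for some $X$ if and only if $\Lambda(\chi(\cdot/T)/F_T)$ has a finite limit for all $\chi=\sum_iz_i\one_{[0,t_i]}$ with $z_i\geq0$. The limit is then $\log\E\exp(-\sum_iz_iX(t_i))$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $W=\exp(-Z_T/b_T)$. Then $\E W=e$, and $\E W^2\leq e^4$ by \eqref{eq:super}. Since $x_+\leq e^{x-1}$, we get $\E|Z_T|=2\E(Z_T)_-\leq2b_T$. The Paley--Zygmund inequality gives $\Pp(W\geq e/2)\geq1/(4e^2)$. These bounds and \eqref{eq:super} imply (a).

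By (a) and H\"older's inequality, either condition in (b) makes $(X_T(t_i))_i$ tight and $\exp(-\sum_iz_iX_T(t_i))$ bounded in $L^2$. A Laplace transform which is finite on $[0,\infty)^n$ determines the law, so (b) follows.
\end{proof}

\subsection{Tightness}
\begin{prop}\label{prop:tight}
Let the system be homogeneous. If $X_T\to_{fdd}X$ and $X$ has continuous paths, then $X_T\to_cX$.
\end{prop}
\begin{proof}
It suffices to treat $[0,1]$. Since $\mu_t=m$, formula \eqref{eq:Lambda} shows that $\Lambda(\theta\one_{[r,r+\ell]})$ is non-decreasing in $r$. Indeed, moving the window to the right only adds a non-negative term to the integral.

Let $0\leq s<t\leq1$. There are at least $1/(2(t-s))$ consecutive intervals of length $T(t-s)$ which start from $Ts$ and lie in $[0,2T]$. By \eqref{eq:super} and Lemma \ref{lem:scale}, for $z\geq1$ and large $T$,
\[
 \log\E e^{-z(X_T(t)-X_T(s))}\leq2(t-s)\,\Lambda(z\one_{[0,2T]}/F_T)\leq C(t-s)z^2 .
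\]
Take $z=2^{j/2}$. The increment of $X_T$ over a dyadic interval of length $2^{-j}$ is then less than $-2^{-j/4}$ with probability at most $\exp(C-2^{j/4})$. Sum this over all dyadic intervals of levels $j\geq n$. With probability tending to one as $n\to\infty$, uniformly in large $T$, we obtain
\[
 X_T(t)-X_T(s)\geq-C2^{-n/4}
\]
whenever $s<t$ lie in the same dyadic interval of level $n$. The oscillation of $X_T$ on such an interval is then at most the absolute value of its increment plus $2C2^{-n/4}$. The largest of these $2^n$ increments converges in law to the corresponding quantity for $X$, which tends to $0$ as $n\to\infty$. This proves tightness.
\end{proof}

\section{Calculations}\label{sec:calc}
\subsection{Calculations -- general case}
\paragraph{Proof of Theorem \ref{thm:general}}
For $z>0$ let $D_T(z)$ be the number $D$ of Lemma \ref{lem:dual} for $\theta=z/B_1(T)$. By (A), $\theta\to0$ and $\theta\|\varphi\|_{p'}\to0$. Inequality \eqref{eq:dual} with $K=1$ gives, for each $z$ and all large $T$,
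\begin{equation}\label{eq:Dz}
 c\,(z\wedge z^{1/p})\leq D_T(z)\leq C\,(z\vee z^{1/p}),
\end{equation}
where $c,C$ depend only on $G$. The first term in \eqref{eq:Lambda} is at most $\theta\|\varphi\|_{p'}D_T(z)$, which tends to $0$. Hence, by \eqref{eq:G} and Lemma \ref{lem:v}(b),
\begin{equation}\label{eq:LD}
 \Lambda\bigl(z\one_{[0,T]}/B_1(T)\bigr)=aD_T(z)^p+o(1).
\end{equation}
By \eqref{eq:Dz}, this is eventually below $1$ for a small fixed $z$ and above $1$ for a large fixed $z$. So $b_T\asymp B_1(T)$, and (i) follows from Lemma \ref{lem:scale}.

For (ii) we rewrite \eqref{eq:dual} as
\begin{align}
 \frac{D_T(z)}{z}&\leq\frac{B_K(T)}{B_1(T)}\qquad\text{whenever }a_1KD_T(z)^{p-1}\geq1,\label{eq:one}\\
 \frac{B_K(T)}{B_1(T)}&\leq(1+o(1))\,\frac{D_T(z)}{z}\,\bigl(1+a_2KD_T(z)^{p-1}\bigr).\label{eq:two}
\end{align}
Assume (L) and fix $z$. By \eqref{eq:Dz} we may use \eqref{eq:one} with a large fixed $K$, so $\limsup D_T(z)/z\leq1$. Letting $T\to\infty$ and then $K\downarrow0$ in \eqref{eq:two} gives $\liminf D_T(z)/z\geq1$. Thus \eqref{eq:LD} tends to $az^p$, and $Z_T/B_1(T)\to S_p$.

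Conversely, let $Z_T/F_T\to S_p$. By (i), $r_T=F_T/B_1(T)$ stays away from $0$ and $\infty$. The convex functions $z\mapsto\Lambda(z\one_{[0,T]}/F_T)$ converge to $az^p$ locally uniformly. So \eqref{eq:LD} gives
\[
 D_T(z)/z-r_T\to0\qquad\text{for every }z>0 .
\]
Now fix $K$. Use \eqref{eq:one} with a large fixed $z$, and \eqref{eq:two} with $z\downarrow0$ after $T\to\infty$. In view of \eqref{eq:Dz} this gives $B_K(T)/B_1(T)-r_T\to0$. The case $K=1$ shows that $r_T\to1$, and (L) follows.\qed

\paragraph{Proof of Theorem \ref{thm:classical}}
For fixed $n$ we have $w_t^\theta\leq\theta n\sup\varphi$ for $t\leq n$. So \eqref{eq:v} gives, as $\theta\to0$ and uniformly in $x$ and $Q$,
\begin{equation}\label{eq:short}
 w_n^\theta=\theta\int_0^n\T{t}^Q\varphi\dd t+O(\theta^p).
\end{equation}

(a) Let $v$ correspond to $T^{-1/p}\chi(\cdot/T)$. For large $T$,
\[
 T^{1/p}v_{Tr}\leq\int_0^\infty\chi(r+t/T)\,\T{t}^{Q_T}\varphi\dd t\leq(\sup\chi)\,U^{Q_\infty/2}\varphi .
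\]
The last function is in $L^p(m)$. This is the assumption if $Q_\infty=0$, and it is automatic otherwise. Let $r$ be a continuity point of $\chi$. The middle expression tends to $\chi(r)u$ $m$-a.e. Also $v_{Tr}\geq w_n^\theta$ with $\theta=\chi(r)T^{-1/p}$, for each $n$ and large $T$. By \eqref{eq:short} it follows that $T^{1/p}v_{Tr}\to\chi(r)u$ $m$-a.e. Dominated convergence in \eqref{eq:Lambda} gives
\[
 \Lambda\bigl(T^{-1/p}\chi(\cdot/T)\bigr)\to\bigl(a\,m(u^p)+\one_{\{p=2\}}m(\varphi u)\bigr)\int\chi(r)^p\dd r .
\]
Here the first term of \eqref{eq:Lambda} is $O(T^{1-2/p})$, so it contributes only for $p=2$. Apply Lemma \ref{lem:scale} and Proposition \ref{prop:tight}.

(b) Take $\theta=T^{-1/p}$ in Lemma \ref{lem:dual}. Then $D^p\geq(T-n)\,m((w_n^\theta)^p)$. Use \eqref{eq:short} and Fatou's lemma, and then let $n\to\infty$. This gives $\liminf D^p\geq m(u^p)=\infty$. By \eqref{eq:dual}, $B_1(T)/T^{1/p}\to\infty$. Since $\|\varphi\|_{p'}=CT^{1/p'}$ and $p'\geq p$, condition (A) holds.\qed

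\subsection{Calculations -- reversible motion}
In this subsection the hypotheses of Theorem \ref{thm:rigid} are in force, and $\|\cdot\|$ and $\ddp{\cdot}{\cdot}$ refer to $L^2(m)$. The parameter $\zeta_T$ below will be used to isolate the Gaussian component of a limit.

\begin{prop}\label{prop:cocycle}
Let $\theta_T\to0$ and $\zeta_T\geq1$ satisfy $\theta_T\sqrt T/\zeta_T\to0$. Put $\Lambda_T(\chi)=\zeta_T^{-2}\Lambda(\theta_T\chi(\cdot/T))$. Suppose that for some $H\in[1/2,1]$
\begin{equation}\label{eq:hyp}
 \Lambda_T(z\one_{[0,t]})\to az^2t^{2H},\qquad z,t>0 .
\end{equation}
Then every sequence $T\to\infty$ has a subsequence along which
\begin{equation}\label{eq:multi}
 \Lambda_T\Bigl(\sum_iz_i\one_{[0,t_i]}\Bigr)\to a\sum_{i,j}z_iz_j\,\Gamma(t_i,t_j)\qquad\text{for all }z_i,t_i>0,
\end{equation}
where $\Gamma$ is continuous. If $H<1$, then $\Gamma=C_H$. If $H=1$ and $\Gamma$ is homogeneous of degree $2$, then $\Gamma=C_1$.
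\end{prop}

\begin{proof}
\textit{Step 1: asymptotic linearity.} Let $v$ correspond to $\theta_T\chi(\cdot/T)$. By \eqref{eq:hyp} and monotonicity, $\Lambda_T(\chi)$ is bounded, so $\int v^2\dd\mu=O(\zeta_T^2)$. By the Cauchy--Schwarz inequality the first term in \eqref{eq:Lambda} is $O(\theta_T\sqrt T\zeta_T)=o(\zeta_T^2)$. Therefore
\begin{equation}\label{eq:L2}
 \Lambda_T(\chi)=a\int_0^\infty\bigl\|\sqrt T\,v_{Tr}/\zeta_T\bigr\|^2\dd r+o(1).
\end{equation}
Suppressing the dependence on $T$, define
\[
 e_z(t)=\frac{\sqrt T}{z\zeta_T}\,w_{Tt}^{z\theta_T},\qquad e(t)=e_1(t),
\]
and put $e_z(t)=0$ for $t\leq0$. These functions are non-negative, non-decreasing in $t$ and, by concavity, non-increasing in $z$. By \eqref{eq:hyp} and \eqref{eq:L2}, $\int_0^t\|e_z(r)\|^2\dd r\to t^{2H}$. The integrand is monotone, so
\begin{equation}\label{eq:norm}
 \|e_z(t)\|^2\to2Ht^{2H-1},\qquad z,t>0 .
\end{equation}
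For $0\leq f\leq g$ we have
\begin{equation}\label{eq:order}
 \|g-f\|^2\leq\|g\|^2-\|f\|^2 .
\end{equation}
Hence $\|e_z(t)-e(t)\|\to0$ for all $z,t$. For $\chi=\sum_{i=1}^nz_i\one_{[0,t_i]}$, concavity and subadditivity give
\[
 \sum_iz_i\,e_{nz_i}(t_i-r)\;\leq\;\sqrt T\,v_{Tr}/\zeta_T\;\leq\;\sum_iz_i\,e_{z_i}(t_i-r).
\]
So the function inside the norm in \eqref{eq:L2} may be replaced by $\sum_iz_ie(t_i-r)$.

Choose a subsequence along which $\ddp{e(s)}{e(t)}$ converges for rational $s,t>0$. By \eqref{eq:norm} and \eqref{eq:order} it converges for all $s,t>0$. The limit $k(s,t)$ is continuous, symmetric and non-negative, and $k(t,t)=2Ht^{2H-1}$. Thus \eqref{eq:multi} holds with
\begin{equation}\label{eq:Gamma}
 \Gamma(s,t)=\int_0^{s\wedge t}k(s-r,t-r)\dd r .
\end{equation}
If $H=1/2$, then \eqref{eq:norm} and \eqref{eq:order} give $k\equiv1$, and we are done. From now on let $H>1/2$. Then $k$ extends continuously by zero to the coordinate axes.

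\textit{Step 2: the cocycle property.} Fix $s,t>0$. We claim that
\begin{equation}\label{eq:cocycle}
 \Delta:=e(t)+\T{Tt}e(s)-e(t+s)\quad\text{satisfies}\quad\|\Delta\|\to0 .
\end{equation}
By Lemma \ref{lem:v}(d), $0\leq\Delta\leq\T{Tt}e(s)$. Since $m(w_r^\theta)=\theta r\,m(\varphi)-\Lambda(\theta\one_{[0,r]})$, the terms linear in time cancel in $m(\Delta)$, and
\[
 m(\Delta)\leq\frac{\sqrt T}{\zeta_T}\,\Lambda\bigl(\theta_T\one_{[0,T(t+s)]}\bigr)\leq C\zeta_T\sqrt T .
\]
For $0<\varepsilon<s$ and $z>0$, Lemma \ref{lem:v}(c) gives the pointwise bound
\[
 0\leq e_z(s)-e_z(\varepsilon)\leq\frac{1}{a_1\varepsilon z\,\zeta_T\sqrt T}.
\]
Write $e(s)=[e_z(s)-e_z(\varepsilon)]+e_z(\varepsilon)+[e(s)-e_z(s)]$. Then
\[
 \|\Delta\|^2\leq\ddp{\Delta}{\T{Tt}e(s)}\leq\frac{C}{\varepsilon z}+\|e(s)\|\bigl(\|e_z(\varepsilon)\|+\|e(s)-e_z(s)\|\bigr).
\]
By \eqref{eq:norm}, $\limsup\|\Delta\|^2\leq C/(\varepsilon z)+C\varepsilon^{H-1/2}$, with $C$ independent of $\varepsilon$ and $z$. Let $z\to\infty$ and then $\varepsilon\to0$. This proves \eqref{eq:cocycle}.

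\textit{Step 3: symmetry.} We have $\ddp{\T{Tt}e(s)}{e(r)}=\ddp{e(s)}{\T{Tt}e(r)}$. This is the only use of reversibility. With \eqref{eq:cocycle} it gives
\begin{equation}\label{eq:k}
 k(s+t,r)-k(t,r)=k(s,t+r)-k(s,t),\qquad r,s,t\geq0 .
\end{equation}
This is the classical cocycle equation (see \cite{Er}). We solve it directly. Put $I(s)=\int_0^1k(s,r)\dd r$ and $J(s)=\int_0^sk(r,1)\dd r$. Integrating \eqref{eq:k} over $r\in[0,1]$ gives
\[
 k(s,t)=I(s)+I(t)-I(s+t)+\int_0^t\bigl[k(s,r+1)-k(s,r)\bigr]\dd r .
\]
By \eqref{eq:k} again, the last integrand equals $k(s+r,1)-k(r,1)$. So the continuous function $\gamma=I-J$ satisfies
\begin{equation}\label{eq:gamma}
 k(s,t)=\gamma(s)+\gamma(t)-\gamma(s+t).
\end{equation}

\textit{Step 4: identification.} Let $H<1$. Since $k\geq0$, the function $\gamma$ is subadditive. So $\gamma(t)/t$ has a limit $\ell\in[-\infty,\infty)$ as $t\to\infty$. Moreover
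\[
 \frac{\gamma(t)}{t}-\frac{\gamma(2t)}{2t}=\frac{k(t,t)}{2t}=Ht^{2H-2}.
\]
Summing along $t,2t,4t,\dots$ shows that $\ell$ is finite and
\[
 \gamma(t)=\ell t+\frac{2H}{2-2^{2H-1}}\,t^{2H-1}.
\]
Substituting this in \eqref{eq:gamma} and \eqref{eq:Gamma} gives $\Gamma=C_H$.

Now let $H=1$ and let $\Gamma$ be homogeneous of degree $2$. Since $k(s,t)$ is the derivative of $\Gamma(s+r,t+r)$ at $r=0$, the function $k$ is homogeneous of degree $1$. Subtracting a linear function, we may assume $\gamma(1)=0$. For each $r>0$ the function $t\mapsto\gamma(rt)-r\gamma(t)$ is additive and continuous, so it equals $t\gamma(r)$. It follows that $\gamma(t)/t$ is a multiple of $\log t$. From $k(t,t)=2t$ we get $\gamma(t)=-t\log t/\log2$, and \eqref{eq:Gamma} gives $\Gamma=C_1$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:rigid}}
(i) If $U\varphi\in L^2(m)$, everything follows from Theorem \ref{thm:classical}(a) and convergence of types. Otherwise Lemma \ref{lem:scale} and Theorems \ref{thm:general} and \ref{thm:classical} give $F_T\asymp b_T\asymp B_1(T)$. In particular $\sqrt T=o(F_T)$ and $F_T=O(T)$.

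Self-similarity follows by Lamperti's argument \cite{L}. Since $X_T(t)=(F_{Tt}/F_T)X_{Tt}(1)$, the ratio $F_{Tt}/F_T$ has a finite limit, which is multiplicative in $t$. This limit is bounded on $(0,1]$, because $b_T$ is non-decreasing. So it equals $t^H$. The bounds on $F_T$ give $1/2\leq H\leq1$, and $X$ is $H$-self-similar.

By \eqref{eq:LK}, the finite-dimensional laws of $X$ are infinitely divisible, with L\'evy measures on the non-negative orthant. For $\chi=\sum_iz_i\one_{[0,t_i]}$ with $z_i\geq0$, let $\lambda(\chi)=\lim\Lambda(\chi(\cdot/T)/F_T)$. Let $\Sigma$ be the covariance of the Gaussian component of $X$. The L\'evy--Khinchine formula gives
\[
 q(\chi):=\lim_{\zeta\to\infty}\zeta^{-2}\lambda(\zeta\chi)=\tfrac12\sum_{i,j}z_iz_j\Sigma(t_i,t_j).
\]
The function $q$ is non-decreasing in $\chi$, and $\Sigma$ is homogeneous of degree $2H$. If $\Sigma(1,1)=0$, the Gaussian component vanishes. Otherwise we multiply $F_T$ by a constant so that $\Sigma(1,1)=2a$.

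Choose $\zeta_T\to\infty$ so slowly that $\theta_T=\zeta_T/F_T\to0$ and $\Lambda_T(\chi)\to q(\chi)$ whenever all $z_i,t_i$ are rational. By monotonicity \eqref{eq:hyp} holds for all $z,t$. Also $\theta_T\sqrt T/\zeta_T=\sqrt T/F_T\to0$. Proposition \ref{prop:cocycle} gives $\Sigma=2a\Gamma$ at rational times. This extends to all times, since $q$ is monotone and $\Gamma$ is continuous. In particular $\Gamma$ is homogeneous of degree $2H$. So $\Sigma=2aC_H$, including the case $H=1$.

If $H=1/2$, the argument in the proof of Proposition \ref{prop:tight} gives $\lambda(z\one_{[0,n]})\geq n\lambda(z\one_{[0,1]})$ for integers $n\geq1$. By self-similarity the left side is $\lambda(z\sqrt n\,\one_{[0,1]})$. But $\lambda(z\one_{[0,1]})/z^2$ is non-increasing by \eqref{eq:super}, so it must be constant. Thus every $X(t)$ is centred Gaussian. All L\'evy measures then vanish, and $X$ is a centred Gaussian process.

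A centred Gaussian $X$ equals its Gaussian component. It therefore has a continuous version, and Proposition \ref{prop:tight} applies.

(ii) Condition (A) holds by Theorem \ref{thm:classical}(b). Necessity follows from Theorem \ref{thm:general}(ii) and part (i). For sufficiency take $\zeta_T=1$ and $\theta_T=1/B_1(T)$. Theorem \ref{thm:general}(ii) at time $Tt$ and regular variation give \eqref{eq:hyp}. Proposition \ref{prop:cocycle} and Lemma \ref{lem:scale} give $X_T\to_{fdd}\xi^H$ for $F_T=\sqrt{2a}\,B_1(T)$. Proposition \ref{prop:tight} completes the proof.\qed

\subsection{Calculations -- examples}
\paragraph{Proof of Theorem \ref{thm:kernel}}
The supremum defining $B_\infty(T)$ is attained at $g_s=(h_{T-s}/B_\infty(T))^{p-1}$. It suffices to show that $\|\cR^*g\|_\infty\to0$.

Since $h_T=h_{T/2}+\T{T/2}h_{T/2}$, we have
\[
 B_\infty(T)^p\geq\tfrac T2\,m(h_{T/2}^p)\geq cT\,m(h_T^p).
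\]
Hence $m(g_s^{p'})\leq C/T$ for all $s$. The kernel bound gives $\sup h_T=O(\log T)$, so $\sup g\to0$. Let the kernel bound hold for $t\geq t_0$. Jensen's inequality gives $\T{t}^*g_s\leq(M_t\,m(g_s^{p'}))^{1/p'}$ for such $t$. As $M_t^{1/p'}=o(t^{-1/p})$,
\[
 (\cR^*g)_t=\int_0^t\T{t-s}^*g_s\dd s\leq t_0\sup g+CT^{-1/p'}\int_{t_0}^TM_r^{1/p'}\dd r\to0 .
\]
The last assertion follows from Theorems \ref{thm:general} and \ref{thm:classical}.\qed

\paragraph{Proof of Theorem \ref{thm:stable}}
Let $E_+$ be $\{1,2,\dots\}$ in (E1) and $(0,\infty)$ in (E2). Put $E_-=E\setminus E_+$.

In (E1) every excursion into the half-line returns. So on $E_-$ the function $U\varphi$ is the Green function of $\mathbb{Z}^5$, which is $O(|x|^{-3})$. In (E2) the Green kernel with respect to $m$ is $\int_{-\infty}^{x\wedge y}\varrho^{-1}$, so $U\varphi(x)\leq Ce^x$ on $E_-$. In both cases the motion is transient and $U\varphi\in L^2(E_-,m)$.

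Write $w^\theta=w^\theta_\infty$. By monotone convergence, $w^\theta(0)\sim\theta\,U\varphi(0)$ as $\theta\to0$. We shall show that, for some $c_0>0$,
\begin{equation}\label{eq:end}
 a\int_{E_+}(w^\theta)^2\dd m\sim c_0\theta^\alpha,\qquad\int_{E_+}w^\theta\dd m\to0\qquad(\theta\to0).
\end{equation}

\textit{Case (E1).} Put $w=w^\theta$ and $d_n=w(n-1)-w(n)$. Conditioning on the first event gives $d_n-d_{n+1}=aw(n)^2$ for $n\geq1$. Thus $w$ is bounded and convex on the half-line, and both $d_n$ and $w(n)$ decrease to $0$. Summation gives
\[
 d_1=a\sum_{k\geq1}w(k)^2,\qquad d_n^2=a\sum_{k\geq n}w(k)^2(d_k+d_{k+1}).
\]
The sum $\sum_{k\geq n}w(k)^2d_k$ is a lower Riemann sum for $\int_0^{w(n-1)}y^2\dd y$. Hence $d_n^2\leq\frac{2a}{3}w(n-1)^3$. It follows that $w(n)/w(n-1)\to1$ as $\theta\to0$, uniformly in $n$. Comparing the sums with the integral once more, we get $d_n^2\sim\frac{2a}3w(n-1)^3$ uniformly in $n$. For $n=1$ this is the first part of \eqref{eq:end}. The second follows from
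\[
 \sum_{n\geq1}w(n)\leq C\sum_{n\geq1}d_n\,w(n-1)^{-1/2}\leq2C\,w(0)^{1/2}.
\]

\textit{Case (E2).} The function $w^\theta$ is continuous on $[0,\infty)$ and solves
\[
 w''+\frac{\delta-1}{x}\,w'=aw^2\qquad\text{on }(0,\infty).
\]
It vanishes at infinity, because $w^\theta\leq\theta h_t+1/(at)$ for every $t$. By the maximum principle, a non-negative solution vanishing at infinity is determined by its value at $0$. It is also bounded by the singular solution $(8-2\delta)/(ax^2)$. The equation is invariant under $w\mapsto r^2w(r\,\cdot)$. So
\[
 w^\theta(x)=w^\theta(0)\,W\bigl(x\sqrt{w^\theta(0)}\bigr)
\]
for a fixed bounded function $W$ with $W(x)=O(x^{-2})$. Since $\delta<2$, both $W$ and $W^2$ are integrable against $x^{\delta-1}\dd x$. The two integrals in \eqref{eq:end} are therefore constant multiples of $w^\theta(0)^{2-\delta/2}$ and $w^\theta(0)^{1-\delta/2}$. This proves \eqref{eq:end}.

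\textit{Conclusion.} Let $v$ correspond to $\chi(\cdot/T)/F_T$, and put $\bar\theta=\sup\chi/F_T$. Then $v\leq w^{\bar\theta}\leq\bar\theta\,U\varphi$. So the contribution of $E_-$ to \eqref{eq:Lambda}, which includes the whole first term, is $O(T/F_T^2)$ and tends to $0$.

If $\chi$ is constant on $[r,r+\varepsilon]$, then Lemma \ref{lem:v}(c) and \eqref{eq:end} give
\[
 aT\int_{E_+}\bigl|v_{Tr}^2-(w^{\chi(r)/F_T})^2\bigr|\dd m\leq\frac2\varepsilon\int_{E_+}w^{\bar\theta}\dd m\to0 .
\]
Hence $aT\int_{E_+}v_{Tr}^2\dd m\to c_0\chi(r)^\alpha$ for a.e.\ $r$. The convergence is bounded, since $v\leq w^{\bar\theta}$. Therefore
\[
 \Lambda\bigl(\chi(\cdot/T)/F_T\bigr)\to c_0\int\chi(r)^\alpha\dd r .
\]
This is the log-Laplace functional of a centred spectrally positive $\alpha$-stable L\'evy process, and Lemma \ref{lem:scale} finishes the proof.\qed

\end{document}
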